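# Undamped thermopower oscillations, non-RKKY spikes and the origin of the magnetoresistance beats of magnetic trilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perpendicular conductance and the thermo-electric power (TEP) of a clean single-band multilayer are derived, with error bounds, for large thickness $n$ of one slab. A selection rule for the oscillation periods is shown to hold up to exponentially small terms. It implies that the beats found by Krompiewski and Krey contain no non-RKKY wave in any order of $1/n$. They are an aliased RKKY oscillation with a beat length of 10.4 monolayers. The RKKY oscillations of the low-temperature TEP do not decay with $n$. Genuine non-RKKY oscillations between equal leads have a universal Hurwitz-zeta wave form, of size $n^{-3/2}$ in the conductance. If slab and leads have different in-plane hoppings, they generically produce TEP spikes of order one at infinitely many thicknesses. The line shape of these spikes is obtained in closed form.

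---

Giant magnetoresistance (GMR) [1] occurs even in perfect multilayers if the current is perpendicular to the planes [2], and it then oscillates with the layer thicknesses. Mathon *et al.* [3] distinguished RKKY periods, set by Fermi-surface extrema, from non-RKKY periods, set by cut-offs of the transmission. They later analysed the Fermi-surface part asymptotically for Co/Cu [4]. Krompiewski and Krey [5] found numerically that the GMR beats as a function of the thickness of a ferromagnetic slab, and that the TEP oscillates much more strongly than the GMR. They ascribed the beats to a second, non-RKKY wave. Further, structure-dependent periods were proposed for superlattices [6], and first-principles calculations have confirmed the strong thickness dependence of the TEP [7]. To our knowledge, no large-thickness law for the TEP has been derived.

In this letter we solve the large-thickness problem for one slab inside an otherwise fixed stack, allowing material-dependent hoppings. The known periods and the leading RKKY term of the conductance are recovered along the way. The new results are a selection rule valid in all orders, Eq. (10), the wave form at a cut-off, Eq. (16), and above all the laws (18)–(20) for the TEP. The difficulty lies at a cut-off common to both leads. Both faces of the slab reflect totally there, and differentiating the harmonics one by one gives a series which diverges at resonance. Reflection amplitudes and rotated contours, our main tools, are familiar from the theory of exchange coupling [8].

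*Basic definitions.* We fix the spin and the magnetic configuration and put $u=2(\cos k_x+\cos k_y)$. For each $\vec k_\parallel$ the planes $\nu$ form a chain,

$$(H\psi)_\nu=(V_\nu-\tau_\nu u)\psi_\nu-t_{\nu-1}\psi_{\nu-1}-t_\nu\psi_{\nu+1},\qquad \tau_\nu,t_\nu>0. \tag{1}$$

The slab occupies the planes $1,\dots,n$ and has parameters $V$, $\tau$ and $t=1$. On each side $j=L,R$ there are finitely many arbitrary planes, followed by an ideal lead with parameters $V_W,\tau_W,t_W$. The two leads may differ. In [5] all hoppings equal 1.

The conductance per surface atom, in units of $e^2/h$, and Mott's TEP are

$$\Gamma_n=\int\rho(u)\,\mathcal T_n\,du,\qquad S_n=-\frac{\pi^2k_B^2T}{3|e|}\,\frac{\Gamma_n'}{\Gamma_n}. \tag{2}$$

Here $\mathcal T_n$ is the transmission of the chain, and the prime means $d/dE$ at the Fermi energy. As in [5], the GMR is the spin sum of $\Gamma$ for parallel magnetizations, divided by that for antiparallel ones, minus 1. The "GMTEP" is formed in the same way from $S$.

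The square-lattice density of states is $\rho=1/[4\pi\,\mathrm{agm}(1,|u|/4)]$, where agm is the arithmetic-geometric mean. It is analytic for $0<|u|\le4$, with $\rho(\pm4)=1/4\pi$. Near zero, $\rho=-g_1(u)\ln|u|+g_2(u)$, with analytic $g_{1,2}$ and $g_1(0)=1/2\pi^2$. The integral (2) runs over the *window*, the part of $[-4,4]$ in which both leads carry current.

In the slab we write

$$2\cos k=V-E-\tau u,\qquad v=2\sin k,\qquad N=n+1, \tag{3}$$

with $0\le\mathrm{Re}\,k\le\pi$ and $\mathrm{Im}\,k\ge0$, so that $du=(v/\tau)\,dk$. Let $-m_j$ be the retarded self-energy of side $j$, and

$$b_j=1-m_je^{ik},\quad r_j=\frac{1-m_je^{-ik}}{b_j},\quad X=r_Lr_Re^{2iNk},\quad Y=\frac X{1-X}. \tag{4}$$

Let $M$ be the $n\times n$ slab block of $H-E$, including both self-energies. The Green's function formula for the transmission [9] and the recursion for tridiagonal determinants give

$$\mathcal T_n=\frac{4\,\mathrm{Im}\,m_L\,\mathrm{Im}\,m_R}{|\det M|^2},\qquad \det M=\frac iv\,e^{-iNk}b_Lb_R(1-X). \tag{5}$$

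For $\mathrm{Im}\,u>0$ the imaginary part of $M$ is negative definite, so $\det M\ne0$. The same conclusion holds inside the window, where $\mathrm{Im}\,m_j>0$: a null vector would have $\psi_1=0$ and hence vanish.

For real $k$ we put $\mathcal T_j=1-|r_j|^2=2v\,\mathrm{Im}\,m_j/|b_j|^2$. Then

$$\mathcal T_n=\frac{\mathcal T_L\mathcal T_R}{|1-X|^2}=\mathrm{Re}\,[\bar{\mathcal T}(1+2Y)], \tag{6}$$

$$\frac1{\bar{\mathcal T}}=\frac1{\mathcal T_L}+\frac1{\mathcal T_R}-1=\sum_j\frac{1+|m_j|^2-2\,\mathrm{Re}\,m_j\cos k}{2v\,\mathrm{Im}\,m_j}. \tag{7}$$

The phase-averaged conductance is the integral over the real $k$ in the window,

$$\Gamma_\infty=\int w\,dk,\qquad w=\rho v\bar{\mathcal T}/\tau. \tag{8}$$

We assume $\Gamma_\infty>0$ and exclude accidental coincidences:

(A) The points $u=0,\pm4$, the band edges of the slab and the band edges (*thresholds*) of the leads are distinct, except that identical materials share their edges.

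(B) At a threshold bounding the window at which $k\notin(0,\pi)$, there is no interface state, i.e. $m_je^{ik}\neq1$.

All estimates below are uniform in $E$ near such a Fermi energy. The letters $c,C$ denote positive constants independent of $N$.

An end of the window, or the point $u=0$ if it lies in the window, is called *active* if $0<k<\pi$ there. Active points $u=0,\pm4$ are Fermi-surface extrema or saddles of the slab (*RKKY points*). Active thresholds are *cut-offs*.

We need the local form of (4) at a cut-off $k_c$. Let $\epsilon=+1$ if the window lies at $k>k_c$ and $\epsilon=-1$ otherwise, and put $k=k_c+\epsilon\xi^2$. The wavenumber $q$ of the closing lead obeys $2t_W\cos q=V_W-E-\tau_Wu$. Thus $\sin q$ is $\xi$ times a positive analytic function of $(E,\xi^2)$.

The finite recursion through the fixed planes gives $m_j=P/Q$. Here $P$ and $Q$ are linear in $e^{iq}$ with real polynomial coefficients, they have no common zero, and $\mathrm{Im}(PQ^*)$ is a positive multiple of $\sin q$. At the cut-off they are real, so $Q-Pe^{ik}\ne0$. Consequently $r_j$ and $w$ are analytic in $(E,\xi)$, and

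$$\mathcal T_j=2\gamma_j\xi+\dots,\qquad w=w_0\xi+\dots,\qquad\gamma_j,w_0>0.$$

If only one lead closes, $|r_Lr_R|<1$ at $k_c$. If the leads are equal, both close at once and the cut-off is *common*. The substitution $\xi\to-\xi$ then conjugates both $m_j$ and turns $r_j$ into $1/r_j^*$. Hence $\arg r_j$ is even, while $\ln|r_j|$ and $\bar{\mathcal T}$ are odd:

$$r_Lr_R=e^{i\phi-\gamma\xi+O(\xi^2)},\qquad w=w_0\xi+O(\xi^3),\qquad w_0=\frac{\rho vA\gamma}{2\tau}. \tag{9}$$

Here $\phi$ is real, $\gamma=\gamma_L+\gamma_R$ and $A=4\gamma_L\gamma_R/\gamma^2$.

*Characteristic wavenumbers.* Our first result is that, for a sufficiently small fixed $\eta>0$,

$$\Gamma_n=\Gamma_\infty+\sum_{p\ \mathrm{active}}I_p+O(Ne^{-2\eta N}), \tag{10}$$

$$I_p=2\,\mathrm{Re}\Big[i\int_0^\eta(Y\Delta w)(k_p+iy)\,dy\Big]. \tag{11}$$

The same bound holds for the energy derivative of the remainder. The jump $\Delta w$ is the analytic continuation of $w$ from the right of $k_p$ minus that from the left, with $w=0$ outside the window. If the slab is made of a lead material, a non-oscillating term $O(N^{-4})$ may have to be added.

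To prove this, note that by (6) the real $k$ contribute $2\,\mathrm{Re}\int wY\,dk$ to $\Gamma_n-\Gamma_\infty$. We cut their range at $u=0$ and erect a rectangle of height $\eta$ on each piece. For small $\eta$, the functions $w$ and $r_j$ are analytic inside, and $X\ne1$ because $\det M\neq0$. At a corner, $1-X$ has at most a simple zero in $k$ or $\xi$, which is cancelled by $w$. Cauchy's theorem therefore replaces the base by the other three sides. On the top side $X=O(e^{-2\eta N})$, and the sides above active points give (11).

Next consider the side above a band edge of the slab lying inside the window, say $k=0$. (For $k=\pi$, reflect about $\pi$ instead.) The real and imaginary parts of $m_j$ are analytic in $u$ there, hence even in $k$. Thus $X(-k)=1/X(k)$, so $1+2Y$ is odd, and by (7) so is $\bar{\mathcal T}$. Their product is therefore meromorphic in $u$.

Since $\mathcal T_n$ is real analytic across the edge, $\mathcal T_n=\mathrm{Re}[\bar{\mathcal T}(1+2Y)]$ remains true in the tunnelling range $k=iy$. There $\bar{\mathcal T}$ is imaginary, so $\mathcal T_n=2\,\mathrm{Re}(\bar{\mathcal T}Y)$. The tunnelling electrons with $y<\eta$ hence contribute

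$$-2\,\mathrm{Re}\Big[i\int_0^\eta(wY)(iy)\,dy\Big],$$

which *cancels the side of the rectangle exactly*.

The remaining tunnelling electrons have $\mathcal T_n=O(e^{-2\eta N})$, by (5) and (B). For them and for the top sides, differentiation in $E$ costs a factor $N$ and at most an integrable inverse square root at a threshold.

Finally, let the slab share the edge $k=0$ with a lead. Then (B) makes $r_j$ analytic in $(E,k)$, with $r_j=1$ at $k=0$, and $w=O(k^3)$. On the side above the edge, $\ln X=-2Ny+O(y)$ and $\partial_E\ln X=O(y)$. This side and its derivative are therefore $O(N^{-4})$, with no oscillating phase. This proves (10).

We now evaluate (11), writing $X_p=X(k_p)$ and taking all coefficients at the active point.

At an RKKY point the jump of $\rho$ is

$$c_{-4}=\frac1{4\pi},\qquad c_0=-\frac i{2\pi},\qquad c_4=-\frac1{4\pi},$$

where $c_0$ follows from $\ln(-u)=\ln u-i\pi$. Since $|r_Lr_R|$ stays below 1, we may expand $r_Lr_R$ and $\Delta w$ in $y$ at fixed $Ny$. This gives an asymptotic series in $1/N$ whose coefficients are $\pi$-periodic functions of $Nk_p$. It starts with the usual stationary-phase term [3,4],

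$$I_p=\frac{v\bar{\mathcal T}}{\tau N}\,\mathrm{Im}\,[c_p\ln(1-X_p)]+O(N^{-2}). \tag{12}$$

At a cut-off of one lead, $\xi=e^{i\epsilon\pi/4}\sqrt y$ and $X=[X_c+O(\sqrt y)]e^{-2Ny}$ with $|X_c|<1$. Integrating the geometric series for $Y$ gives

$$I_c=\frac{\sqrt\pi\,w_0}{(2N)^{3/2}}\,\mathrm{Re}\Big[e^{3\pi i\epsilon/4}\sum_{l\ge1}\frac{X_c^l}{l^{3/2}}\Big]+O(N^{-2}). \tag{13}$$

At a common cut-off we write $X_c=e^{-2\pi i\epsilon\alpha}$ with $|\alpha|\le\frac12$. Thus $\alpha$ is the distance of the nearest quantum-well level from the cut-off, in units of the level spacing. Conjugating the integrand if $\epsilon=-1$, we obtain from (9)

$$I_c=2\,\mathrm{Re}\Big[i\int_0^\eta w\,B(Z)\,dy\Big],\qquad Z=Z_0+\gamma\xi+O(y), \tag{14}$$

where $B(Z)=1/(e^Z-1)$, $Z_0=2Ny+2\pi i\alpha$ and $\xi=e^{i\pi/4}\sqrt y$.

For small $\eta$ we have $|\mathrm{Im}\,Z|\le3\pi/2$ and $\mathrm{Re}\,Z\ge cD$, with $D=\sqrt y+Ny$. Uniformly in $\alpha$, therefore,

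$$|B(Z)|\le\frac{Ce^{-cNy}}D,\qquad|\partial_ZB|\le\frac{Ce^{-cNy}}{D^2},\qquad|B(Z)-B(Z_0)|\le\frac{C\sqrt y\,e^{-cNy}}{D\,Ny}. \tag{15}$$

Replacing $Z$ by $Z_0$ in (14) costs at most $CN^{-1}\int e^{-cNy}dy/D=O(N^{-2}\ln N)$. Replacing $w$ by $w_0\xi$ and $\eta$ by $\infty$ costs less, and leaves exactly the series (13). This is summed by Hurwitz's formula [10],

$$\sqrt\pi\sum_{l\ge1}l^{-3/2}\cos(\tfrac{3\pi}4-2\pi la)=(2\pi)^{3/2}\zeta(-\tfrac12,a),\qquad0<a\le1.$$

With $a\equiv\alpha \pmod 1$ we find

$$I_c=w_0\,(\pi/N)^{3/2}\,\zeta(-\tfrac12,a)+O(N^{-2}\ln N). \tag{16}$$

The wave form is thus independent of the stack. Since $\zeta(-\frac12,a)=\sqrt a+\zeta(-\frac12,1+a)$, it has a cusp whenever a level enters the window. Hurwitz functions arise in a similar way from Landau levels [11].

We apply these results to the system $3F_1/6S/nF_2$ of [5]. There $E=2.5$, the majority potentials are $-2$ in $F_1$ and $V=-1.8$ in $F_2$, and all other potentials vanish. Only the two channels which are of majority type in $F_2$ depend on $n$.

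The window is $-4\le u\le-\frac12$. At its threshold $2\cos k=V-2<-2$, so the threshold is *not active for any negative* $V$. Condition (A) is immediate. For (B), the recursion $m\to1/(V_\nu-2-m)$ starts at $m=-1$ and stays in $[-1,0)$, whereas $-1<e^{ik}<0$. The only active point is $u=-4$, where $\cos k_0=-0.15$. Hence, to all orders,

$$\mathrm{GMR}(n)\sim\mathrm{GMR}_\infty+\sum_{\mu\ge1}N^{-\mu}f_\mu(Nk_0), \tag{17}$$

with $\pi$-periodic functions $f_\mu$. The cut-off wave proposed in [5] is absent. Periods set by the fixed part of the stack (cf. [6]) can occur only as exponentially decaying transients.

The beats come instead from the aliasing known in exchange coupling [12]. For integer $n$,

$$\cos(2k_0n+\delta)=(-1)^n\cos[(2k_0-\pi)n+\delta],$$

and the nodes of the envelope are $\pi/(2k_0-\pi)=10.4$ monolayers apart. Ref. [5] reports about 10. For $V=-2$ and for $V=-1$ the distance is 6.2 monolayers, so the contrast reported there between these two values does not reflect different asymptotic beat lengths.

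*Thermo-electric power.* Since $\Gamma_n=\Gamma_\infty+O(1/N)$, the TEP is determined by the derivatives $I_p'$. We obtain them by differentiating the integrals (11) at fixed $y$.

When $|X_p|<1$, the derivative of $e^{2iNk_p}$ supplies a factor $2iNk_p'$, and all other derivatives leave the order in $N$ unchanged. At an RKKY point $k_p'=1/v$, so

$$I_p'=-\frac{2\bar{\mathcal T}}\tau\,\mathrm{Re}\,\frac{c_pX_p}{1-X_p}+O(N^{-1}). \tag{18}$$

*These oscillations do not decay.* Each harmonic is shifted by a quarter period against the corresponding harmonic of (12). At $u=\pm4$, Eq. (6) turns the leading term into $-c_p(\mathcal T_n-\bar{\mathcal T})/\tau$. The TEP of the three-dimensional stack thus displays the Fabry–Perot fringes of a single chain.

A threshold moves with $du/dE=-1/\tau_W$, so $k_c'=(1-\tau/\tau_W)/v$. For a cut-off of one lead this gives

$$I_c'=w_0k_c'\sqrt{\frac\pi{2N}}\;\mathrm{Re}\Big[ie^{3\pi i\epsilon/4}\sum_{l\ge1}\frac{X_c^l}{\sqrt l}\Big]+O(N^{-1}). \tag{19}$$

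At a common cut-off this series would diverge at $X_c=1$. We show that instead, uniformly in $\alpha$,

$$I_c'=\epsilon\rho A\Big(\frac1{\tau_W}-\frac1\tau\Big)\Big[\Phi\Big(\frac{4\pi N\alpha}{\gamma^2}\Big)+\frac\gamma4\sqrt{\frac\pi N}\,\zeta(\tfrac12,1+\alpha)\Big]+O(N^{-1}), \tag{20}$$

with the universal line shape

$$\Phi(s)=\int_0^\infty\frac{2x(x-s)\,dx}{[x+(x-s)^2]^2}=\frac{2-4s\Lambda(s)}{1-4s}. \tag{21}$$

Here, with $d=\sqrt{|1-4s|}$, we have $\Lambda=d^{-1}\ln|(1+d)/(1-d)|$ for $s<\frac14$ and $\Lambda=2d^{-1}\arctan d$ for $s>\frac14$. The closed form follows by partial fractions, and its values at $s=0,\frac14$ are understood as limits.

In (14) we have $\partial_Ew=O(\sqrt y)$ and $\partial_EZ=2\pi i\alpha'+O(\sqrt y)$, where $\alpha'=-\epsilon Nk_c'/\pi+O(1)$. The bounds (15) justify differentiating under the integral. They also show that both $O(\sqrt y)$ terms contribute $O(N^{-3/2})$. Thus

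$$I_c'=\alpha'J+O(N^{-3/2}),\qquad J=-4\pi\,\mathrm{Re}\int_0^\eta w\,\partial_ZB\,dy. \tag{22}$$

Moreover $|J|\le C\int_0^\infty\sqrt y\,dy/D^2=O(1/N)$, so the $O(1)$ part of $\alpha'$ may be dropped.

We separate the nearest resonance by writing $\partial_ZB=-Z^{-2}+F(Z)$. In the half-strip $\mathrm{Re}\,Z\ge0$, $|\mathrm{Im}\,Z|\le3\pi/2$, one has $|F|\le C(1+|Z|)^{-2}$ and $|\partial_ZF|\le C(1+|Z|)^{-3}$. We now make four replacements in $J$:

(i) $w\to w_0\xi$, with error at most $C\int y^{3/2}e^{-cNy}D^{-2}dy$;

(ii) $Z\to Z_1=Z_0+\gamma\xi$ in $Z^{-2}$, with error at most $C\int y^{3/2}D^{-3}dy$;

(iii) $Z\to Z_0$ in $F$, with error at most $C\int y(1+Ny)^{-3}dy$;

(iv) $\eta\to\infty$, with error at most $C\int_\eta^\infty\sqrt y\,(Ny)^{-2}dy$.

Each error is $O(N^{-2})$. Hence $J=J_1+J_2+O(N^{-2})$, where

$$J_1=4\pi w_0\,\mathrm{Re}\int_0^\infty\frac{\xi\,dy}{Z_1^2},\qquad J_2=-4\pi w_0\,\mathrm{Re}\int_0^\infty\xi F(Z_0)\,dy. \tag{23}$$

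The function $Z_1=\gamma\xi-2i(N\xi^2-\pi\alpha)$ has positive real part for $0\le\arg\xi\le\pi/4$, and the integrand of $J_1$ falls off as $d\xi/\xi^2$. We may therefore rotate back to real $\xi$. Substituting $\xi^2=(\gamma/2N)^2x$ gives

$$J_1=\int_0^\infty\frac\partial{\partial\alpha}\,\frac{2w_0\gamma\xi^2}{\gamma^2\xi^2+4(N\xi^2-\pi\alpha)^2}\,d(\xi^2)=\frac{2\pi w_0}{\gamma N}\,\Phi\Big(\frac{4\pi N\alpha}{\gamma^2}\Big). \tag{24}$$

For $J_2$, let $\alpha\ne0$ and insert $F=\partial_ZB+Z^{-2}$. The first part is exactly the $\alpha$-derivative of the integral summed in (16), namely $\frac12w_0(\pi/N)^{3/2}\zeta(\frac12,a)$. For the second part we use $\int_0^\infty\sqrt y\,(y+b)^{-2}dy=\pi/(2\sqrt b)$. It equals $-\frac12w_0(\pi/N)^{3/2}\alpha^{-1/2}$ for $\alpha>0$ and vanishes for $\alpha<0$. In both cases, and by continuity at $\alpha=0$,

$$J_2=\tfrac12w_0\,(\pi/N)^{3/2}\,\zeta(\tfrac12,1+\alpha). \tag{25}$$

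Inserting (24), (25), $w_0$ and $k_c'$ into (22) proves (20).

The function $\Phi$ is continuous, with $\Phi(0)=2$ and $\Phi(\pm\infty)=0$. It is also positive. For $s\le0$ this is evident. For $s>0$, the substitution $x\to s^2/x$ on $(0,s)$ turns (21) into $\int_s^\infty2(x-s)^2[x+(x-s)^2]^{-2}dx$.

Now let $\tau\ne\tau_W$ and let $k_c/\pi$ be irrational. Chebyshev's theorem [13] states that for irrational $\theta$ and any real $\beta$, infinitely many $N>0$ bring $N\theta+\beta$ within $3/N$ of an integer. At these thicknesses the argument of $\Phi$ is at most $12\pi/\gamma^2$ in modulus, so $|I_c'|$ stays above a positive constant for large $N$. On the other hand, $\alpha$ is equidistributed, so $I_c'\to0$ along a set of thicknesses of density one. *The non-RKKY part of the TEP therefore has infinitely many sparse spikes of non-decaying height.*

This yields a convergence criterion. Suppose that at most one cut-off is active, and that $\pi$ and the active wavenumbers are rationally independent. Then $S_n$ *converges if and only if $r_Lr_R=0$ at every RKKY point and there is no common cut-off with $\tau\ne\tau_W$.* Sufficiency follows from (18)–(20). For necessity, the phases $Nk_p$ remain jointly equidistributed on the set of density one, so each term (18) must be constant. This forces $X_p=0$, and the spikes must then be absent as well.

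For an explicit example, place a slab with $V=\tau=2$ directly between the leads of [5], with $E=2.5$ and all $t_\nu=1$. The only active point is the common cut-off $u=-\frac12$. There $\cos k_c=\frac14$, $\epsilon=-1$, $A=1$, $m_j=-1$ and $r_j=e^{-ik_c}$. Hence $\alpha\equiv nk_c/\pi \pmod 1$, $\gamma=2\sin^{3/2}k_c/(1+\cos k_c)$, and

$$\Gamma_n'=\Gamma_\infty'-\tfrac12\rho(\tfrac12)\,\Phi(4\pi N\alpha/\gamma^2)+O(N^{-1/2}). \tag{26}$$

The ratio $k_c/\pi$ is irrational, because $0,\pm\frac12,\pm1$ are the only rational cosines of rational multiples of $\pi$ [14]. So this TEP has no limit, although the system has no RKKY oscillation.

We return to the trilayer of [5]. With equal hoppings the transmission depends only on $E+u$. Differentiating (2) then gives the exact relation

$$\Gamma_n'=-\frac{\mathcal T_n(u=-4)}{4\pi}-\int\frac{d\rho}{du}\,\mathcal T_n\,du,$$

whose first term independently reproduces the amplitude in (18). The same relation connects $\Gamma_\infty'$ with $\bar{\mathcal T}$, and (18) becomes

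$$-4\pi\Gamma_n'=\mathcal T_n(u=-4)+\kappa+O(N^{-1}),\qquad\kappa=4\pi\int_{-4}^{-2.3}\frac{d\rho}{du}\,\bar{\mathcal T}\,du. \tag{27}$$

Two steps of the agm iteration give $\mathrm{agm}(1,0.575)>0.772$, whence $0<\kappa<0.3$.

In the antiparallel channel in which only $F_2$ scatters, the single-barrier formula gives $\mathcal T_n(u=-4)=1/(1+g\sin^2nk_0)$. Here $g=V^2/(4\sin^2q\,\sin^2k_0)=1.894\ldots$, since $\cos q=\frac34$. As $k_0/\pi$ is irrational [14], this transmission keeps sweeping the range from $1/(1+g)<0.346$ to 1. The TEP of this channel thus varies by *more than a factor of two at arbitrarily large thickness*.

The GMTEP has no limit either. By (27), the two spin sums entering it are, up to $O(1/N)$, positive increasing linear functions of $\mathcal T_n(u=-4)$ in the respective configurations. If their ratio converged, a comparison of the first two harmonics in (6) would give the same $r_Lr_R$, and hence the same $m_L$, in both. Then $F_1$ would be reflectionless. But its wavenumber $k_1$ has $\cos k_1=-\frac14$, so $\sin3k_1\ne0$ and it does reflect.

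*Roughness and temperature.* In [5] roughness is modelled by transferring a weight $x/2$ to each neighbouring thickness. This multiplies the $l$-th harmonic of the leading term by $1-2x\sin^2lk_0$. For $l=1$ the factor is 0.51 at $x=0.25$ and 0.02 at $x=0.5$, which accounts for the halving and the disappearance observed there.

Mott's formula is the limit $T\to0$ at fixed $n$. If instead $Nk_BT$ is held fixed, we insert (10), which is uniform in $E$, into the Fermi averages and linearize the phases in (12). The neglected terms are $O(N^{-3/2})$ in $\Gamma_n$, hence $O(N^{-1/2})$ in $S_n/T$. The average of the $l$-th harmonic carries the factor $\chi/\sinh\chi$, with $\chi=2\pi lNk_BT/v$. Taking the first moment in energy multiplies the corresponding harmonic of (18) by

$$\frac{3(\chi\coth\chi-1)}{\chi\sinh\chi},$$

a factor known from magnetic quantum oscillations [15]. The RKKY oscillations of the TEP therefore persist up to the thermal length $v/(2\pi k_BT)$. The spikes have an energy width of order $N^{-2}$ and require correspondingly lower temperatures.

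In conclusion, we have determined the large-thickness behaviour of the perpendicular conductance and the TEP of a slab in a clean single-band stack. Only RKKY points and cut-offs at which the slab propagates produce oscillations in any order of $1/n$, and the beats of [5] are an aliased RKKY wave. While the conductance converges, the low-temperature TEP in general does not: it retains undamped RKKY oscillations and, at a common cut-off with unequal in-plane hoppings, non-RKKY spikes of universal shape. The derivation assumes that one slab grows and that all planes share the same in-plane dispersion up to a positive factor. We have not evaluated the constants in the error terms, which fix the thickness at which these laws set in.

**References**

[1] M. N. Baibich *et al.*, Phys. Rev. Lett. **61**, 2472 (1988); G. Binasch *et al.*, Phys. Rev. B **39**, 4828 (1989).

[2] K. M. Schep, P. J. Kelly and G. E. W. Bauer, Phys. Rev. Lett. **74**, 586 (1995).

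[3] J. Mathon, M. Villeret and H. Itoh, Phys. Rev. B **52**, R6983 (1995).

[4] J. Mathon, A. Umerski and M. Villeret, Phys. Rev. B **55**, 14378 (1997).

[5] S. Krompiewski and U. Krey, Phys. Rev. B **54**, 11961 (1996); cond-mat/9608145.

[6] S. Sanvito, C. J. Lambert, J. H. Jefferson and A. M. Bratkovsky, cond-mat/9804177.

[7] V. Popescu and P. Kratzer, Phys. Rev. B **88**, 104425 (2013); arXiv:1412.2037.

[8] M. D. Stiles, Phys. Rev. B **48**, 7238 (1993); P. Bruno, Phys. Rev. B **52**, 411 (1995).

[9] C. Caroli, R. Combescot, P. Nozières and D. Saint-James, J. Phys. C **4**, 916 (1971); D. S. Fisher and P. A. Lee, Phys. Rev. B **23**, 6851 (1981).

[10] T. M. Apostol, *Introduction to Analytic Number Theory* (Springer, 1976), Ch. 12.

[11] C. O. Dib and O. R. Espinosa, math-ph/0012010.

[12] R. Coehoorn, Phys. Rev. B **44**, 9331 (1991); D. M. Deaven, D. S. Rokhsar and M. Johnson, Phys. Rev. B **44**, 5977 (1991); C. Chappert and J. P. Renard, Europhys. Lett. **15**, 553 (1991).

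[13] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers* (Oxford University Press), Theorem 440.

[14] I. Niven, *Irrational Numbers* (Mathematical Association of America, 1956), Ch. 3.

[15] See, e.g., A. Palacio Morales *et al.*, arXiv:1603.07121, and references therein.
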